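\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rybalko and Shepelsky on the long-time behavior of decaying, solitonless solutions of the nonlocal nonlinear Schr\"odinger (NNLS) equation
\[
iq_{t}(x,t)+q_{xx}(x,t)+2\sigma q^{2}(x,t)\bar{q}(-x,t)=0 .
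\]
The solution of the associated Riemann--Hilbert problem is divided by one explicit matrix having exactly the same jump, and the quotient is estimated by the Cauchy--Pompeiu formula. No contour is deformed and no singular integral equation is solved. The resulting remainder is smaller than the original one, has no logarithm, and is uniform in $x\in\R$. We also show that the decay required of the initial data is optimal up to the endpoint.
\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{subequations}\label{cp}
\begin{align}
&iq_{t}(x,t)+q_{xx}(x,t)+2\sigma q^{2}(x,t)\bar{q}(-x,t)=0,\qquad x\in\R,\ t>0,\label{nnls}\\
&q(x,0)=q_{0}(x),
\end{align}
\end{subequations}
where $\sigma=\pm1$ and $q_0$ decays rapidly at infinity. Equation (\ref{nnls}) is due to Ablowitz and Musslimani \cite{AM13}, who also developed its inverse scattering transform \cite{AM16}. For global existence with small data see \cite{T} and the references there.

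The long-time asymptotics for the local NLS equation was found by Zakharov and Manakov \cite{ZM}. Its \cite{I} related it to a Riemann--Hilbert (RH) problem solvable by parabolic cylinder functions, and the nonlinear steepest descent method of Deift and Zhou \cite{DZ,DIZ} made this reduction rigorous. Rybalko and Shepelsky \cite[Theorem 1]{RS} carried the analysis over to (\ref{cp}). They showed that along a ray $x=4\xi t$ the leading term is of order $t^{-1/2+\mu}$, where $\mu\in(-\frac12,\frac12)$ depends on $\xi$, and that the remainder is
\begin{equation}\label{RSrem}
O(t^{-1+2\mu})\ \text{ if }\mu>0,\qquad O(t^{-1}\ln t)\ \text{ if }\mu=0,\qquad O(t^{-1})\ \text{ if }\mu<0 .
\end{equation}
Their proof follows \cite{DIZ,L}. It involves analytic approximation of the reflection coefficients, deformation of the contour to a cross, a local parametrix matched on a circle, the $L^2$ theory of Cauchy operators on the resulting contour, and column by column estimates in the three cases.

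Analytic approximation can be avoided by the $\db$ method of McLaughlin and Miller \cite{MM}, applied to the NLS equation by Dieng, McLaughlin and Miller \cite{DM,DMM}. Chen and Fan \cite{CF} and Li, Yang and Fan \cite{LYF} used it for (\ref{cp}). There one passes to a mixed $\db$--RH problem on the cross and splits it into an RH problem and a $\db$ problem, which are then solved in turn. These works treat data in the weighted Sobolev space $H^{1,1}$, for which (\ref{RSrem}) is in general false (see Section \ref{slow}).

Our proof is a reduced form of the $\db$ method. We write down one matrix $P$, see (\ref{P}), whose jump on $\R$ is exactly that of the solution $M$ of the RH problem. The quotient $MP^{-1}$ is then continuous in the plane. Since $M$ is supplied by the direct problem, nothing has to be solved, and an a priori inequality suffices. Two choices keep the estimates short. First, the diagonal factor containing $t^{\pm\mu/2}$ stays outside the quotient until the last line, so the sign of $\mu$ plays no role. Second, the reflection coefficients are extended off $\R$ by the two-point formula (\ref{ext}), after which the error is dominated by integrable functions that do not depend on $t$. The triangular factorizations and the function $\delta$ below come from \cite{DZ,DIZ}, the model problem from \cite{I}, and the function $f$ and the use of an angular cutoff from \cite{DM,DMM}. Formula (\ref{ext}) is a finite difference version of the usual almost analytic extension (see, e.g., \cite{Dy}).

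We have to say what ``rapidly'' means. In \cite{RS}, rapid decay is part of the formulation of (\ref{cp}) but is not quantified, the spectral function $b(k)$ is taken to be $O(1/k)$, and the theorem itself mentions only $q_0\in L^1$. We use the following weak form of these standing assumptions:
\begin{equation}\label{decay}
\int_\R(1+|x|)^{1+\alpha}|q_0(x)|\,dx<\infty\ \text{ for some }\alpha\in(0,1],\qquad b\in L^2(\R).
\end{equation}
The second condition is automatic if $q_0\in L^2$. Thus any bound $|q_0(x)|\le C(1+|x|)^{-p}$ with $p>2$ is enough, and $q_0$ need not be smooth or small. A condition of this kind cannot be omitted: with $q_0\in L^1$ alone, or with any moment of order less than one, (\ref{RSrem}) fails.

In Section \ref{ist} we recall the RH problem. Section \ref{as} contains the asymptotic analysis and ends with the main result, Theorem \ref{th}. Section \ref{slow}, which is not needed for the proof, gives the counterexample just mentioned. The identities for parabolic cylinder functions are checked in Appendix A.

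\section{Inverse scattering transform and the Riemann--Hilbert problem}\label{ist}

We recall the direct scattering theory of \cite{AM16} in the notation of \cite{RS}. Let $\sigma_3=\operatorname{diag}(1,-1)$, and define $\Psi_1$ (lower limit $-\infty$) and $\Psi_2$ (lower limit $+\infty$) by
\begin{equation}\label{volt}
\Psi(x,t,k)=I+\int_{\mp\infty}^{x}e^{ik(y-x)\sigma_3}U(y,t)\Psi(y,t,k)e^{-ik(y-x)\sigma_3}dy,
\quad
U=\begin{pmatrix}0&q(y,t)\\-\sigma\bar q(-y,t)&0\end{pmatrix}.
\end{equation}
As in these papers, a solution of (\ref{cp}) means one to which the scattering transform applies: $q(\cdot,t)$ is integrable, it is continuous for $t>0$, and the Jost solutions satisfy both equations of the Lax pair. Then, with $\xi=x/4t$ and $\theta=4k\xi+2k^2$,
\begin{equation}\label{scat}
\Psi_1=\Psi_2\,e^{-it\theta\sigma_3}S(k)e^{it\theta\sigma_3},\qquad
S(k)=\begin{pmatrix}a_1(k)&-\sigma\overline{b(-k)}\\ b(k)&a_2(k)\end{pmatrix},\qquad k\in\R,
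\end{equation}
where $S$ does not depend on $x,t$ and $\det S=1$. The columns $\Psi_1^{(1)},\Psi_2^{(2)}$ and the function $a_1$ are analytic in the upper half-plane $\CC^+$ and continuous in its closure. The same holds for $\Psi_2^{(1)},\Psi_1^{(2)},a_2$ in $\CC^-$. As $k\to\infty$ in these closed half-planes, $a_j\to1$ and the columns tend to those of $I$, uniformly in $x$.

Put
\[
r_1(k)=\frac{b(k)}{a_1(k)},\qquad r_2(k)=\frac{\overline{b(-k)}}{a_2(k)},\qquad
\Delta=1+\sigma r_1r_2=\frac1{a_1a_2},\qquad \nu=-\frac1{2\pi}\ln\Delta,
\]
with the continuous branch for which $\nu(-\infty)=0$. The spectral assumptions of \cite{RS} are:
\begin{enumerate}[(i)]
\item $a_1\neq0$ in $\overline{\CC^+}$ and $a_2\ne0$ in $\overline{\CC^-}$;
\item $\int_{-\infty}^k d\arg\Delta\in(-\pi,\pi)$, that is, $|\Im\nu(k)|<\frac12$, for all $k\in\R$.
\end{enumerate}
By (i), the matrix
\[
M=\bigl(\Psi_1^{(1)}/a_1,\ \Psi_2^{(2)}\bigr)\ \text{ in }\CC^+,\qquad
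M=\bigl(\Psi_2^{(1)},\ \Psi_1^{(2)}/a_2\bigr)\ \text{ in }\CC^-
\]
is analytic off $\R$, continuous up to $\R$ from both sides, and tends to $I$ at infinity. In particular, it is bounded for each $(x,t)$. By (\ref{scat}), its boundary values satisfy
\begin{equation}\label{jump}
M_+=M_-J,\qquad J=\begin{pmatrix}\Delta&\sigma r_2e^{-2it\theta}\\ r_1e^{2it\theta}&1\end{pmatrix}.
\end{equation}
In $\CC^+$ we have $M_{12}=-\int_x^\infty e^{2ik(y-x)}q(y,t)(\Psi_2)_{22}\,dy$ by (\ref{volt}). Hence
\begin{equation}\label{rec}
q(x,t)=2i\lim kM_{12}(x,t,k)\qquad\text{as }\Im k\to+\infty\text{ with }\Re k\text{ fixed}.
\end{equation}

The decay of $q_0$ enters only through the smoothness of $S$. Let $C^{1,\alpha}$ denote the bounded functions on $\R$ whose derivative is bounded and uniformly $\alpha$-H\"older continuous. Iteration of (\ref{volt}) gives
\begin{equation}\label{series}
S(k)=I+\sum_{n\ge1}\int_{y_1>\dots>y_n}\hat U(y_1)\cdots\hat U(y_n)\,dy,\qquad
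\hat U(y)=e^{iky\sigma_3}U(y,0)e^{-iky\sigma_3}.
\end{equation}
Each entry of the integrand is $e^{\pm2ik(y_1-y_2+\cdots)}$ times a factor independent of $k$ and bounded by $\prod w(y_l)$, where $w(y)=|q_0(y)|+|q_0(-y)|$. Since $1+|y_1-y_2+\cdots|\le\prod(1+|y_l|)$, the $n$th term has $C^{1,\alpha}$ norm at most $C\|(1+|y|)^{1+\alpha}w\|_1^n/n!$. So $S\in C^{1,\alpha}$. By (ii), $|\nu|\le C|r_1r_2|$ for large $|k|$. Therefore (\ref{decay}), (i) and (ii) imply
\begin{equation}\label{reg}
r_1,\ r_2,\ 1/\Delta,\ \nu\in C^{1,\alpha},\qquad \nu\in L^1(\R).
\end{equation}
Also, by Plancherel's theorem in $y_1$, the $n$th term has $L^2$ norm at most $C\|w\|_2\|w\|_1^{n-1}/(n-1)!$. This shows that $q_0\in L^1\cap L^2$ implies $b\in L^2$.

\section{The long-time behavior}\label{as}

Assume (\ref{decay}), (i) and (ii), and let $t\ge1$. We use the notation
\[
k_0=-\xi,\quad \nu_0=\nu(k_0),\quad \mu=\Im\nu_0,\quad \eps=(8t)^{-1/2},\quad k=k_0+\eps z,\quad z=u+iv,
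\]
and $\db=\frac12(\partial_u+i\partial_v)$. Functions of $k$ are also regarded as functions of $z$. Constants in estimates depend only on $q_0$ and $\alpha$, and not on $\xi$ or $t$.

\subsection{Jump factorizations}

Let $Q_j$, $j=-1,0,1,2$, be the open quadrant of the $z$ plane bisected by the ray $\arg z=\phi_j$, where $\phi_j=(2j-1)\pi/4$. \emph{In formulas with the index $j$, the upper sign refers to odd $j$ and the lower sign to even $j$.} Put $e_j(z)=e^{\pm iz^2/2}$, so that $|e_j|=e^{-|uv|}$ in $Q_j$, and
\[
T_j(c)=\begin{pmatrix}1&0\\ ce_j&1\end{pmatrix}\ \ (j\text{ odd}),\qquad
T_j(c)=\begin{pmatrix}1&ce_j\\0&1\end{pmatrix}\ \ (j\text{ even}).
\]
Note that $T_j(c)T_j(c')=T_j(c+c')$. Let $\omega=e^{2it\xi^2}$ and
\[
s_1=r_1,\qquad s_0=-\sigma r_2,\qquad s_2=\sigma r_2/\Delta,\qquad s_{-1}=-r_1/\Delta,\qquad c_j=s_j(k_0).
\]
Since $2t\theta=z^2/2-4t\xi^2$, we have
\begin{equation}\label{fact}
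\omega^{-\sigma_3}J\omega^{\sigma_3}=T_0(-s_0)\,T_1(s_1)=T_{-1}(-s_{-1})\,\Delta^{\sigma_3}\,T_2(s_2).
\end{equation}
For $k\notin(-\infty,k_0]$ define, with principal branches,
\[
\chi(k)=i\int_{-\infty}^{k_0}\frac{\nu(\zeta)\,d\zeta}{\zeta-k}-i\nu_0\ln(k-k_0),\qquad
\delta(k)=(k-k_0)^{i\nu_0}e^{\chi(k)}.
\]
With $h=k-k_0$, integration by parts over $(k_0-1,k_0)$ gives
\begin{equation}\label{chi}
\chi(k)=-i\int_0^1\ln(h+y)\,\nu'(k_0-y)\,dy-i\nu(k_0-1)\ln(h+1)+i\int_{-\infty}^{k_0-1}\frac{\nu(\zeta)\,d\zeta}{\zeta-k}.
\end{equation}
At $h=0$ this defines $\chi(k_0)$, which is bounded in $k_0$. Integrating by parts in the last term, we recover the expression of \cite{RS},
\[
\chi(k_0)=-\frac1{2\pi i}\int_{-\infty}^{k_0}\ln(k_0-\zeta)\,d\ln\Delta(\zeta),
\]
whenever the latter converges. (The boundary term vanishes along a sequence, because $\nu\in L^1$.) Put
\begin{equation}\label{fA}
f=e^{\chi(k)-\chi(k_0)},\qquad A=\eps^{i\nu_0}e^{\chi(k_0)},\qquad\text{so that}\quad z^{i\nu_0}f=\delta/A .
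\end{equation}
By the Sokhotski--Plemelj formula, $f$ has continuous boundary values on $(-\infty,k_0)$, and
\begin{equation}\label{fjump}
f_+/f_-=\Delta/\Delta(k_0).
\end{equation}

\begin{lemma}\label{lf}
For $|h|\le\frac12$,
\begin{equation}\label{fexp}
f=1+i\nu'(k_0)\,h\ln|h|+O(|h|).
\end{equation}
For $|h|\ge\frac12$ we have $C^{-1}\le|\delta|\le C$, and $\delta\to1$ as $\Im h\to\infty$. For all $h$,
\begin{equation}\label{fsize}
C^{-1}(1+|h|)^{\mu}\le|f|\le C(1+|h|)^{\mu}.
\end{equation}
\end{lemma}

\begin{proof}
For $|h|\le\frac12$ the last two terms of (\ref{chi}) have bounded derivatives, so
\[
\chi(k)-\chi(k_0)=-i\int_0^1\ln(1+h/y)\,\nu'(k_0-y)\,dy+O(|h|).
\]
The interval $y<2|h|$ contributes $O(|h|)$, by scaling. On the rest, $\ln(1+h/y)=h/y+O(|h|^2/y^2)$ and $\nu'(k_0-y)=\nu'(k_0)+O(y^\alpha)$. Hence $\chi(k)-\chi(k_0)=i\nu'(k_0)h\ln|h|+O(|h|)$, which gives (\ref{fexp}) and (\ref{fsize}) for these $h$.

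For $|h|\ge\frac12$ consider $\ln\delta=i\int_{-\infty}^{k_0}\nu(\zeta)(\zeta-k)^{-1}d\zeta$. The points with $|\zeta-k|\ge\frac14$ contribute at most $4\|\nu\|_1$. The other points, if any, form an interval centered at $\Re k$. On it $\nu(\zeta)=\nu(\Re k)+O(|\zeta-k|)$ and $|\int(\zeta-k)^{-1}d\zeta|\le\pi$. So $\ln\delta$ is bounded, and (\ref{fsize}) follows from $f=h^{-i\nu_0}\delta e^{-\chi(k_0)}$. Finally, $|\ln\delta|\le\|\nu\|_1/|\Im h|$.
\end{proof}

\subsection{The model RH problem}

The model problem is obtained by freezing the $s_j$ at $k_0$. Put
\begin{equation}\label{beta}
\beta=\frac{\sigma r_2(k_0)}{\sqrt{2\pi}}\,\Gamma(1+i\nu_0)\,e^{\frac{\pi\nu_0}2+\frac{\pi i}4},\qquad
\gamma=\frac{r_1(k_0)}{\sqrt{2\pi}}\,\Gamma(1-i\nu_0)\,e^{\frac{\pi\nu_0}2+\frac{3\pi i}4}.
\end{equation}
From $\sigma r_1(k_0)r_2(k_0)=e^{-2\pi\nu_0}-1$ and $\Gamma(1+i\nu_0)\Gamma(1-i\nu_0)=\pi\nu_0/\sinh\pi\nu_0$ we get $\beta\gamma=\nu_0$. The next lemma restates two classical formulas for parabolic cylinder functions and is proved in Appendix~A.

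\begin{lemma}\label{lm}
There are entire functions $m_j(z)=(m_{j,1},m_{j,2})^T$, $-2\le j\le3$, with the following properties.
\begin{enumerate}[(a)]
\item $m_{j+1}-m_{j-1}=\pm c_je_jm_j$ for $j=-1,0,1,2$.
\item In the half-plane $|\arg z-\phi_j|\le\frac\pi2$ we have $|m_j|\le C(1+|z|)^{\pm\mu}$ and, as $z\to\infty$,
\[
z^{i\nu_0}m_j=\binom{\beta/z}{1}+O(z^{-2})\ \ (j\text{ odd}),\qquad
z^{-i\nu_0}m_j=\binom{1}{\gamma/z}+O(z^{-2})\ \ (j\text{ even}).
\]
\item $c_{j+2}\,m_{j+2,1}(-z)^2=-c_j\,m_{j,1}(z)^2$ for $j=-1,0$.
\end{enumerate}
\end{lemma}

Define $N=(m_2,m_1)$ in $\CC^+$ and $N=(m_0,m_{-1})$ in $\CC^-$. By (a), the matrix $Y_j=NT_j(-c_j)$ in $Q_j$ equals $(m_0,m_1)$ for $j=0,1$, it equals $(m_2,m_3)$ for $j=2$, and $(m_{-2},m_{-1})$ for $j=-1$. The equality of $Y_0$ and $Y_1$ as entire functions gives, on all of $\R$,
\begin{equation}\label{Njump}
N_+=N_-T_0(-c_0)T_1(c_1)=N_-T_{-1}(-c_{-1})\Delta(k_0)^{\sigma_3}T_2(c_2).
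\end{equation}
By (b), as $z\to\infty$,
\begin{align}
Nz^{-i\nu_0\sigma_3}&=I+\frac1z\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}+O(z^{-2}),&&|v|\ge|u|,\label{Nas}\\
Y_jz^{-i\nu_0\sigma_3}&=I+O(z^{-1}),&&|v|\le|u|,\ z\in Q_j.\label{Yas}
\end{align}
Thus $\det N$ is entire and tends to $1$, so $\det N=1$.

\subsection{Removal of the jump}

Extend $s_j$ to the plane by
\begin{equation}\label{ext}
\tilde s_j(z)=(1-i)\,s_j(k_0+\eps u)+i\,s_j(k_0+\eps u+\eps v).
\end{equation}
Then $\tilde s_j=s_j$ for $v=0$, and $\db\tilde s_j=\frac{1-i}2\,\eps\,[s_j'(k_0+\eps u)-s_j'(k_0+\eps u+\eps v)]$. By (\ref{reg}),
\begin{equation}\label{extest}
|\tilde s_j|\le C,\qquad|\tilde s_j-c_j|\le C\eps|z|,\qquad|\db\tilde s_j|\le C\eps^{1+\alpha}|v|^\alpha .
\end{equation}
Fix a smooth function $\kappa$ of $\arg z$ such that $\kappa(-z)=\kappa(z)$, $\kappa=1$ for $|v|\le|u|/2$, and $\kappa=0$ for $|v|\ge|u|$. In the transition region $\Sigma=\{|u|/2\le|v|\le|u|\}$ we have $e^{-|uv|}\le e^{-|z|^2/3}$. Now define, for $z\in Q_j$,
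\begin{equation}\label{P}
P=N\,T_j(g_j)\,f^{\sigma_3},\qquad g_j=\kappa\,\bigl(\tilde s_jf^{\mp2}-c_j\bigr),
\end{equation}
and
\begin{equation}\label{E}
E=(\omega A)^{-\sigma_3}M\,\omega^{\sigma_3}P^{-1}.
\end{equation}

\emph{The matrix $E$ extends continuously to $\CC$.} Indeed, $g_j$ vanishes for $|v|\ge|u|$ and tends to $0$ as $z\to0$. So $P$ is continuous in each closed half-plane, and $\det P=1$. On the real axis $c_j+g_j=s_jf^{\mp2}$. Using (\ref{Njump}) and the identity
\begin{equation}\label{comm}
T_j(cf^{\mp2})f^{\sigma_3}=f^{\sigma_3}T_j(c),
\end{equation}
we find
\[
P_-^{-1}P_+=\begin{cases}T_0(-s_0)\,T_1(s_1),&z>0,\\
T_{-1}(-s_{-1})\,\bigl(\Delta(k_0)f_+/f_-\bigr)^{\sigma_3}\,T_2(s_2),&z<0.\end{cases}
\]
By (\ref{fjump}) and (\ref{fact}), this is the jump of $M\omega^{\sigma_3}$. Hence $E_+=E_-$.

\emph{For fixed $(x,t)$, the matrix $E$ is bounded.} It suffices to bound $P$ for large $z$. By (\ref{fA}) and (\ref{comm}),
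\[
P=\begin{cases}Nz^{-i\nu_0\sigma_3}\,(\delta/A)^{\sigma_3},&|v|\ge|u|,\\
Y_jz^{-i\nu_0\sigma_3}\,(\delta/A)^{\sigma_3}\,T_j\bigl(\kappa\tilde s_j+(1-\kappa)c_jf^{\pm2}\bigr),&|v|\le|u|,\ z\in Q_j.\end{cases}
\]
Both expressions are bounded by (\ref{Nas}), (\ref{Yas}) and Lemma \ref{lf}, since the term with $f^{\pm2}$ is present only in $\Sigma$, where it is multiplied by a Gaussian. The first expression also shows that
\begin{equation}\label{axis}
(\omega A)^{-\sigma_3}M\delta^{-\sigma_3}(\omega A)^{\sigma_3}=E\,Nz^{-i\nu_0\sigma_3},\qquad z=i\tau,\ \tau>0 .
\end{equation}
In particular, $E(i\tau)\to I$ as $\tau\to+\infty$.

In $Q_j$ the only nonanalytic factor of $E$ is $T_j(-g_j)$. Therefore $\db E=EW$, where
\begin{equation}\label{W}
W=-N\,\db\bigl(T_j(g_j)\bigr)N^{-1}=\pm e_j\,\db g_j\binom{m_{j,1}}{m_{j,2}}\bigl(-m_{j,2},\ m_{j,1}\bigr),\qquad z\in Q_j .
\end{equation}

\subsection{The error estimate}

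Write $\|W\|=\|W\|_{L^1(\CC)}+\|W\|_{L^3(\CC)}$.

\begin{lemma}\label{lp}
Let $E$ be a bounded continuous matrix function on $\CC$ with $E(i\tau)\to I$ as $\tau\to+\infty$. Suppose that, off the coordinate axes, $E$ is $C^1$ and $\db E=EW$, where $W=0$ for $|v|>|u|$. If $\|W\|$ is less than a suitable absolute constant, then
\[
\lim_{\tau\to+\infty}i\tau\bigl(E(i\tau)-I\bigr)=\frac1\pi\iint W\,du\,dv+O(\|W\|^2),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $F=\frac1{\pi z}*(EW)$. Since $1/z\in L^{3/2}(\CC)+L^\infty(\CC)$, the function $F$ is continuous and $|F|\le C\|W\|\sup|E|$. Moreover, $\db F=EW$ in the sense of distributions. So $E-F$ is analytic off the axes, continuous and bounded. By the theorems of Morera and Liouville it is constant. On the support of $W$ we have $|i\tau-z|\ge\tau/\sqrt2$, so $i\tau F(i\tau)\to\frac1\pi\iint EW$ by dominated convergence. Hence the constant is $I$, and $\sup|E|\le1+C\|W\|\sup|E|$. For small $\|W\|$ this gives $\sup|E|\le2$, and then $|E-I|\le2C\|W\|$. It remains to insert this in $\iint EW$.
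\end{proof}

We estimate separately the contributions to (\ref{W}) of the two terms in
\[
\db g_j=\kappa f^{\mp2}\,\db\tilde s_j+\bigl(\tilde s_jf^{\mp2}-c_j\bigr)\db\kappa .
\]

\emph{First term.} By (\ref{fsize}) and Lemma \ref{lm}(b), in $Q_j$ we have
\[
|f|^{\mp2}|m_j|^2\le C\Bigl(\frac{1+|z|}{1+\eps|z|}\Bigr)^{\pm2\mu}\le C\eps^{-2|\mu|}.
\]
So the contribution is at most $C\eps^{1+\alpha-2|\mu|}\,|v|^\alpha e^{-|uv|}$, and it is supported in $|v|\le|u|$. On that set the function $|v|^\alpha e^{-|uv|}$ is bounded and has the finite integral $4\int_0^\infty v^{\alpha-1}e^{-v^2}dv$.

\emph{Second term.} For all $z\in Q_j$,
\begin{equation}\label{second}
\tilde s_jf^{\mp2}-c_j=\mp2i\nu'(k_0)c_j\,z\,\eps\ln\eps+O\Bigl(\eps|z|\bigl(1+|z|+\bigl|\ln|z|\bigr|\bigr)\Bigr).
\end{equation}
For $\eps|z|\le\frac12$ this follows from (\ref{fexp}) and (\ref{extest}). For $\eps|z|\ge\frac12$, the left-hand side is $O(\eps^2|z|^2)$ by (\ref{fsize}), and $|\ln\eps|\le\ln(2|z|)$, so the error term absorbs the other two. In (\ref{W}), the expression (\ref{second}) is multiplied by a factor supported in $\Sigma$ and bounded by $C|z|^{-1}(1+|z|)^2e^{-|z|^2/3}$.

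Altogether,
\begin{equation}\label{West}
W=(\eps\ln\eps)\,W_0+W_1,\qquad\|W_0\|\le C,\qquad\|W_1\|\le C\eta,\qquad\eta=\eps+\eps^{1+\alpha-2|\mu|},
\end{equation}
where $W_0$ comes from the explicit term in (\ref{second}). Its entry
\[
(W_0)_{12}=-2i\nu'(k_0)\,z\db\kappa\;e_j\,c_jm_{j,1}^2,\qquad z\in Q_j,
\]
is an odd function of $z$ by Lemma \ref{lm}(c), because $z\db\kappa$ and $e_j$ are even. Its integral is therefore zero.

Since $|\mu|<\frac12$, we have $\eta\le2\eps^\alpha$. So Lemma \ref{lp} applies for $t\ge t_0$, with $t_0$ independent of $\xi$, and gives
\[
\lim_{\tau\to+\infty}i\tau E_{12}(i\tau)=O(\eta+\eps^2\ln^2\eps)=O(\eta).
\]
Now take the $(12)$ entry of (\ref{axis}), multiply it by $z$, and use (\ref{rec}) and (\ref{Nas}). The result is
\[
q(x,t)=2i\eps(\omega A)^2\bigl(\beta+O(\eta)\bigr)
=2i\,(8t)^{-\frac12-i\nu_0}\,e^{4it\xi^2+2\chi(k_0)}\bigl(\beta+O(\eta)\bigr).
\]
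Substituting $\beta$ from (\ref{beta}), or equivalently $\beta=\nu_0/\gamma$, we have proved the following.

\begin{theorem}\label{th}
Let $q_0$ satisfy (\ref{decay}), and let its spectral functions satisfy (i) and (ii). Suppose that the solution $q$ of (\ref{cp}) exists, with $q(\cdot,t)\in L^1(\R)$ for all $t>0$. Put $\xi=x/4t$ and $\mu=\Im\nu(-\xi)$. Then, as $t\to\infty$,
\begin{equation}\label{main}
q(x,t)=t^{-\frac12+\mu}\,p(-\xi)\exp\bigl\{4it\xi^2-i\Re\nu(-\xi)\ln t\bigr\}+R(\xi,t),
\end{equation}
where, with $\nu,\chi,r_1,r_2$ evaluated at $-\xi$,
\begin{align*}
p(-\xi)&=\frac{\sigma r_2\,\Gamma(1+i\nu)}{2\sqrt\pi}\exp\Bigl\{\frac{\pi\nu}2+\frac{3\pi i}4+2\chi-3i\nu\ln2\Bigr\}\\
&=\frac{\sqrt\pi\,\exp\bigl\{-\frac{\pi\nu}2+\frac{\pi i}4+2\chi-3i\nu\ln2\bigr\}}{r_1\,\Gamma(-i\nu)}\qquad(\text{if }r_1\ne0),
\end{align*}
and
\begin{equation}\label{rem}
R(\xi,t)=O\bigl(t^{-1+\mu}+t^{-1+\mu+|\mu|-\alpha/2}\bigr)\qquad\text{uniformly in }x\in\R .
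\end{equation}
In particular, $R=O(t^{-1+2\mu})$ where $\mu>0$ and $R=O(t^{-1})$ where $\mu\le0$, with one constant for all $x$.
\end{theorem}

\begin{rem}
The leading term is that of \cite[Theorem 1]{RS}, and the last sentence contains (\ref{RSrem}). If $q_0$ has a finite second moment, we may take $\alpha=1$. Then $R=O(t^{-1+\mu})$, which is $t^{-1/2}$ times the order of the leading term on every ray.
\end{rem}

\begin{rem}
On a fixed ray the proof uses $\nu$ only on $(-\infty,k_0]$. The size of $\mu$ matters only in (\ref{beta}) and in the estimate of the second term, where $|\mu|<1$ suffices, and in the requirement $\eta\to0$. Hence (\ref{main}) and (\ref{rem}) hold without assumption (ii) along every ray on which $|\mu|<(1+\alpha)/2$.
\end{rem}

\section{Slowly decaying initial values}\label{slow}

Here we show that the exponent $1+\alpha$ in (\ref{decay}) cannot be replaced by any number less than one. Fix $\rho\in(\frac12,1)$ and let
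\[
\psi(x)=(1+x^2)^{-(1+\rho)/2}.
\]
This function has finite moments of all orders less than $\rho$. It belongs to the space $H^{1,1}=\{g: g,g',xg\in L^2\}$, which is contained in $L^1$.

\begin{prop}
Let $\sigma=-1$ and $q_0=\lambda\psi$. For small real $\lambda$, conditions (i) and (ii) hold, $\Im\nu\equiv0$, and the solution exists and stays in $L^1$. However, there are arbitrarily small real $\lambda$ for which $R(0,t)$ is not $O(t^{-1}\ln t)$.
\end{prop}

\begin{proof}
For data in $H^{1,1}$, the defocusing NLS equation has a unique global solution in $H^{1,1}$, and this solution is given by the RH problem \cite{DZ03}. For our data it is even, so it solves (\ref{cp}). Also $a_2=\bar a_1$ on $\R$, so $\nu$ is real. For small $\lambda$, (\ref{series}) shows that $a_1$ and $a_2$ are close to $1$ in their half-planes. This proves the first assertion.

Now allow complex $\lambda$ in $U(\cdot,0)=\lambda\psi\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The series (\ref{series}) for $S-I$ converges in $H^1$: differentiation in $k$ produces factors $y_l$, and Plancherel's theorem applies in $y_l$ because $y\psi\in L^2$. The off-diagonal entries are $O(k^{-2})$, by two integrations by parts in the direction $(1,\dots,1)$. So $r_1=S_{21}/S_{11}$ and $\sigma r_2=-S_{12}/S_{22}$ are analytic functions of $\lambda$ near $0$, with values in $H^1\cap L^1$, and they vanish at $\lambda=0$.

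Let $x=0$ and $|\lambda|\le\lambda_0$, with $\lambda_0$ small, and let $\mathcal C_-$ be the Cauchy projection on $L^2(\R)$. The equation $M_-=I+\mathcal C_-(M_-(J-I))$ is solved by its Neumann series, uniformly in $t$. Hence
\[
q(0,t)=-\frac1\pi\int_\R\bigl(M_-(J-I)\bigr)_{12}\,dk
\]
extends analytically in $\lambda$, with a bound independent of $t\ge1$. So does the leading term of (\ref{main}), by (\ref{chi}) and the first formula for $p$. Both vanish at $\lambda=0$. Thus $F_t(\lambda)=R(0,t)/\lambda$ is analytic for $|\lambda|\le\lambda_0$, and $|F_t|\le K$ for some $K$. The first order terms in $\lambda$ give
\[
F_t(0)=(4\pi it)^{-1/2}\int_\R\bigl(e^{iy^2/4t}-1\bigr)\psi(y)\,dy .
\]
The real part of the integrand is nonpositive. Keeping only $\sqrt t<y<2\sqrt t$, we obtain
\begin{equation}\label{low}
|F_t(0)|\ge c\,t^{-(1+\rho)/2},\qquad c>0.
\end{equation}

Suppose that $R(0,t)=O(t^{-1}\ln t)$ for every real $\lambda$ in the disc. The functions $h_n=\ln(|F_n|/K)/\ln n$, $n=2,3,\dots$, are subharmonic and nonpositive, and $\limsup h_n(\lambda)\le-1$ for real $\lambda\ne0$. For nonreal $\lambda$, let $\Omega(\lambda)$ be the harmonic measure of the diameter in the half-disc containing $\lambda$. Subharmonicity and Fatou's lemma give $\limsup h_n(\lambda)\le-\Omega(\lambda)$. Applying the mean value inequality on a small circle about $0$, Fatou's lemma again, and the fact that $\Omega(\lambda)\to1$ as $\lambda\to0$, we get $\limsup h_n(0)\le-1$. This contradicts (\ref{low}), since $\rho<1$.
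\end{proof}

\section*{Appendix A}

We prove Lemma \ref{lm}. Let $D_a$ be the parabolic cylinder function and $G_a(w)=e^{w^2/4}D_a(w)$, which is entire in $(a,w)$. We use two classical facts \cite[\S\S16.5, 16.511]{WW}. The first is that, locally uniformly in $a$,
\[
G_a(w)=w^a\bigl(1+O(w^{-2})\bigr),\qquad w\to\infty,\quad|\arg w|\le\tfrac\pi2 .
\]
The second is the connection formula
\[
G_a(w)=e^{i\pi a}G_a(-w)+\frac{\sqrt{2\pi}}{\Gamma(-a)}\,e^{i\pi(a+1)/2}\,e^{w^2/2}\,G_{-a-1}(-iw).
\]
Put $H_{a,j}(z)=e^{ia\phi_j}G_a(e^{-i\phi_j}z)$ and
\[
m_j=\binom{\beta H_{-i\nu_0-1,j}}{H_{-i\nu_0,j}}\ \ (j\text{ odd}),\qquad
m_j=\binom{H_{i\nu_0,j}}{\gamma H_{i\nu_0-1,j}}\ \ (j\text{ even}).
\]
The first fact says that $H_{a,j}=z^a(1+O(z^{-2}))$ for $|\arg z-\phi_j|\le\frac\pi2$, with $z^a$ defined by this value of $\arg z$. This gives (b). The constants are uniform in $\xi$ because $\nu_0$, $\beta$ and $\gamma$ are bounded.

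Since $e^{2i\phi_j}=\pm i$, the connection formula at $w=e^{-i\phi_{j-1}}z$ reads
\[
H_{a,j+1}-H_{a,j-1}=K_j(a)\,e_j\,H_{-a-1,j},\qquad K_j(a)=\frac{\sqrt{2\pi}\,e^{i(2a+1)\phi_j}}{i\,\Gamma(-a)} .
\]
We have $K_j(a)=\mp ia\,K_j(a-1)$, and so $K_j(\pm i\nu_0)=\beta\gamma\,K_j(\pm i\nu_0-1)$. Hence both components of $m_{j+1}-m_{j-1}$ are the same multiple of those of $e_jm_j$. The multiple is $\gamma K_j(i\nu_0-1)$ for odd $j$ and $\beta K_j(-i\nu_0-1)$ for even $j$. By (\ref{beta}), for $j=-1,0,1,2$ it equals, respectively,
\[
-r_1(k_0)e^{2\pi\nu_0},\qquad\sigma r_2(k_0),\qquad r_1(k_0),\qquad-\sigma r_2(k_0)e^{2\pi\nu_0}.
\]
These numbers are $c_{-1}$, $-c_0$, $c_1$, $-c_2$, which proves (a).

Finally, (c) follows from $H_{a,j+2}(-z)=e^{i\pi a}H_{a,j}(z)$, together with $c_1=-e^{-2\pi\nu_0}c_{-1}$ and $c_2=-e^{2\pi\nu_0}c_0$. \qed

\end{document}
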